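\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\At}{\mathbf{At}}
\newcommand{\pcl}{\operatorname{pcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\spl}{\operatorname{spl}}
\newcommand{\Spl}{\operatorname{Spl}}
\newcommand{\abar}{\bar a}
\newcommand{\bbar}{\bar b}
\newcommand{\dbar}{\bar d}
\newcommand{\ybar}{\bar y}
\newcommand{\res}{\mathord\restriction}
\renewcommand{\phi}{\varphi}

\title{An elementary non-structure argument for atomic classes that are not pcl-small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laskowski and Shelah proved that a countable, complete theory has $2^{\aleph_1}$ atomic models of size $\aleph_1$ as soon as one of its atomic models realizes uncountably many types over the pseudo-closure of a finite tuple. We give a short, self-contained proof that uses no ranks, no forcing and no infinitary logic.
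\end{abstract}

\section{Introduction}

Baldwin, Laskowski and Shelah \cite{BLS16,BLS24,BLS25} have studied the complete sentences of $L_{\omega_1,\omega}$ that fail to have the maximal number of models in $\aleph_1$. Such a sentence can be traded for the class $\At_T$ of atomic models of a complete first-order theory $T$ in a countable language. We work with such a $T$ throughout. A subset of a model of $T$ is \emph{atomic} if each of its finite tuples has an isolated type.

For $N\in\At_T$ and a finite tuple $\abar$ from $N$, the \emph{pseudo-closure} $\pcl_N(\abar)$, introduced in \cite{BLS16}, is the intersection of all elementary submodels of $N$ containing $\abar$. The following definition and theorem are due to Laskowski and Shelah \cite{LS}.

\begin{Definition}\label{small}
The class $\At_T$ is \emph{$\pcl$-small} if there are no $N\in\At_T$ and finite $\abar$ from $N$ such that $N$ realizes uncountably many complete types over $\pcl_N(\abar)$.
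\end{Definition}

\begin{Theorem}\label{main}
If $\At_T$ is not $\pcl$-small, then it contains $2^{\aleph_1}$ pairwise non-isomorphic models of size $\aleph_1$.
\end{Theorem}

The proof in \cite{LS}, which is the only one we know of, uses two rank functions, a c.c.c.\ forcing that adds a colored model, and a second forcing that produces a perfect set of generics for the first. It brings the models back to the real universe by Keisler's completeness theorem for $L_{\omega_1,\omega}(Q)$ \cite{K70}, and when $2^{\aleph_0}<2^{\aleph_1}$ it quotes Keisler's many-models theorem \cite[Theorem~45]{K71}. The proof given here needs none of these. Besides first-course model theory, it uses only the back-and-forth property of countable atomic models.

The main point is that the colored models can be built directly. We first build a \emph{countable} colored model, with a linear preorder, in which the upper part of a finite set can be shifted upward while its lower part stays fixed. A direct limit of such shifts is a proper extension with the same property. Every finite piece of the extension is a copy of a finite piece of the original, so the coloring needs no further attention as we iterate $\omega_1$ times.

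Several ideas are borrowed. From \cite{LS} we keep the invariant that tells the models apart: colorings whose splitting numbers lie in almost disjoint sets. (Almost disjoint families were used earlier, for metric spaces of size $\aleph_1$, by Kojman and Shelah \cite{KS}.) Proposition~\ref{config} is a variant of the configuration in \cite{LS}, with a rank-free proof, and Lemma~\ref{copy} adapts the duplication in their proof of the countable chain condition. Reaching $\aleph_1$ by duplicating finite structures over initial segments is the idea behind Velleman's $\omega$-morasses \cite{Vel} and Todorcevic's construction schemes \cite{Tod}. Proposition~\ref{extend} is a finitary counterpart of the end extension arguments in \cite{K71}, and Lemma~\ref{tree} follows the pattern of Keisler's many-models theorem. No result from these works is assumed.

In Section~2 we extract a sequence of definable equivalence relations from the failure of $\pcl$-smallness. In Section~3 we build the countable colored models and extend them. Section~4 iterates the extension and counts the resulting models.

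\section{Preliminaries}

\subsection{On atomic sets}

Recall that $\tp(\abar\bbar)$ is isolated if and only if both $\tp(\bbar)$ and $\tp(\abar/\bbar)$ are. In particular, naming a finite tuple preserves atomicity. This also gives the following classical fact, by the usual back-and-forth argument \cite{Vau}.

\begin{Fact}\label{vaught}
Let $X$ be a countable atomic set and let $A\models T$. Every finite partial elementary map from $X$ to $A$ extends to an elementary map $X\to A$. If $X$ and $A$ are both countable atomic models, the extension can be chosen to be an isomorphism.
\end{Fact}

We may take the types in Definition~\ref{small} to be $1$-types. Indeed, if there are uncountably many $m$-types, adjoin a sort for $m$-tuples together with the coordinate maps. This does not affect atomicity, elementary submodels, or the number of atomic models of size $\aleph_1$.

\subsection{Equivalence relations from non-$\pcl$-smallness}

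\begin{Proposition}\label{config}
Suppose $\At_T$ is not $\pcl$-small. Then there are countable atomic models $M\preceq M^+$, a finite tuple $\bbar$ from $M$, and $\bbar$-definable equivalence relations $E_0\supseteq E_1\supseteq\cdots$, with intersection $E_\omega$, such that:
\begin{enumerate}
\item for each $n<\omega$, every $E_n$-class of $M^+$ meets $M$; and
\item the $E_\omega$-class of some $e\in M^+$ does not meet $M$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $N\in\At_T$ realize uncountably many $1$-types over $D=\pcl_N(\abar)$. Take a countable $M\preceq N$ containing $\abar$, and hence $D$. Then take a countable $M^+$ with $M\preceq M^+\preceq N$ that realizes a type over $D$ omitted in $M$.

Call an equivalence relation on $M^+$ \emph{good} if each of its classes meets $M$. Suppose $R,R'$ are good and $M$-definable. Given $x\in M^+$, pick $m,m'\in M$ with $R(x,m)$ and $R'(x,m')$. As $M\preceq M^+$, some element of $M$ satisfies the same two formulas, so $R\cap R'$ is good. Hence, if the Proposition fails, we have:
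\begin{itemize}
\item[$(*)$] The intersection of countably many good equivalence relations, all definable over the same finite tuple from $M$, is good.
\end{itemize}
We derive a contradiction from $(*)$. For a parameter-free formula $\phi(x,\ybar)$ and a formula $\theta(\ybar)$ over $M$, consider the equivalence relation
\[
R_{\phi,\theta}(x,x'):\qquad
\forall\ybar\,\bigl(\theta(\ybar)\rightarrow(\phi(x,\ybar)\leftrightarrow\phi(x',\ybar))\bigr).
\]
Let $\phi$ be arbitrary and let $\theta$ range over the formulas isolating the type over $\abar$ of a tuple from $D$. Elements equivalent under all these $R_{\phi,\theta}$ have the same type over $D$, so the intersection of these relations is not good. By $(*)$, some $R_{\phi,\theta_0}$ is not good, where $\theta_0$ isolates $\tp(\dbar_0/\abar)$ and $\dbar_0\subseteq D$.

Write $M$ as the union of finite tuples $\abar=\abar_0\subseteq\abar_1\subseteq\cdots$. Suppose $\theta_n$ is a complete formula over $\abar_n$ and $R_{\phi,\theta_n}$ is not good. Since $M^+$ is atomic, $R_{\phi,\theta_n}$ is the intersection of the relations $R_{\phi,\theta}$, where $\theta$ ranges over the complete formulas over $\abar_{n+1}$ that imply $\theta_n$. By $(*)$ we can choose $\theta_{n+1}$ among them so that $R_{\phi,\theta_{n+1}}$ is not good.

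Let $\dbar$ realize all the $\theta_n$ in an elementary extension of $M$. Each $\tp(\dbar/\abar_n)$ is isolated, so $M\dbar$ is an atomic set. By Fact~\ref{vaught}, there is an elementary map $f:M\dbar\to N$ with $f(\abar\dbar)=\abar\dbar_0$. The model $f(M)\preceq N$ contains $\abar$, hence contains $\dbar_0$. Thus $\dbar\subseteq M$, say $\dbar\subseteq\abar_n$, and $\dbar$ is the only solution of $\theta_n$. But then each class of $R_{\phi,\theta_n}$ is defined by $\phi(x,\dbar)$ or by its negation, and so meets $M$. This is a contradiction.
\end{proof}

\section{A family of countable layered models}

\begin{quote}
\textbf{From now on, $M$, $M^+$, $\bbar$, $e$ and the relations $E_n$ are as in Proposition~\ref{config}, and $\bbar$ is named by constants.}
\end{quote}
Thus, elementary maps preserve each $E_n$, and hence $E_\omega$. Call an atomic model $A\succeq M$ \emph{narrow} if, for each $n<\omega$, every $E_n$-class of $A$ meets $M$. For instance, $M^+$ is narrow.

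\subsection{Colorings and shifts}

For $x,y\in A$, let $\spl(x,y)$ be the least $n$ such that $\neg E_n(x,y)$, or $\omega$ if there is none. A \emph{coloring} of $A$ is a function $c:A\to\omega$. For a total or partial coloring $c$, put
\[
\Spl(c)=\{\spl(x,y): x,y\in\dom(c),\ c(x)=c(y)\}\setminus\{\omega\}.
\]

\begin{Lemma}\label{criterion}
If a narrow model has colorings $c,c'$ with $\Spl(c)\cap\Spl(c')$ finite, then it has only countably many $E_\omega$-classes.
\end{Lemma}

\begin{proof}
Let $k$ be an upper bound for $\Spl(c)\cap\Spl(c')$. If $E_k(x,y)$, $c(x)=c(y)$ and $c'(x)=c'(y)$, then $\spl(x,y)>k$, which forces $\spl(x,y)=\omega$. So the $E_\omega$-class of an element is determined by its $E_k$-class and its two colors. As $M$ is countable, there are only countably many $E_k$-classes.
\end{proof}

In the next definition $\le$ is a linear preorder, that is, a transitive relation under which any two elements are comparable. We write $x<y$ for $y\not\le x$, and $F<y$ when $x<y$ for all $x\in F$. To \emph{preserve} $\le$ means to preserve both $\le$ and $<$.

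\begin{Definition}\label{layered}
A \emph{layered model} is a narrow model $A$ with a linear preorder $\le$ and a coloring $c$ satisfying the two conditions below. Elements of color $0$ are called \emph{markers}.
\begin{itemize}
\item[(L1)] There is a marker. Every marker $t$ satisfies $M<t$, and no $x<t$ is $E_\omega$-equivalent to $t$.
\item[(L2)] For every finite $F\subseteq A$ and every marker $t\in F$, there is a \emph{shift of $F$ at $t$}: an elementary map $g:F\to A$ that preserves $\le$ and $c$, fixes every $x\in F$ with $x<t$, and satisfies $F<g(t)$.
\end{itemize}
An \emph{extension} of a layered model is an elementary extension that is layered by a preorder and a coloring extending the given ones.
\end{Definition}

The union of a chain of layered models, each an extension of the earlier ones, is again layered.

\subsection{Constructing layered models by copying}

\begin{Proposition}\label{family}
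There are countable layered models $(A_\eta,\le_\eta,c_\eta)$, for $\eta\in2^\omega$, such that $\Spl(c_\eta)\cap\Spl(c_{\eta'})$ is finite whenever $\eta\ne\eta'$.
\end{Proposition}

We build these in finite stages. An \emph{approximation} is a chain
\[
M=M_0\preceq M_1\preceq\dots\preceq M_\ell
\]
of countable narrow models, with a finite partial coloring $c$ of $M_\ell$, such that (L1) holds. Here $x\le y$ means that every $M_i$ containing $y$ also contains $x$. An approximation is \emph{extended} by adding models at the top of the chain and extending $c$. This does not change the set of elements below an old marker.

\begin{Lemma}\label{copy}
Given an approximation as above, a marker $t$ and $k<\omega$, there is an extension, with coloring $c'$, in which $\dom(c)$ has a shift at $t$ and every number in $\Spl(c')\setminus\Spl(c)$ is greater than $k$.
\end{Lemma}

\begin{proof}
Put $F=\dom(c)$, and say $t\in M_{r+1}\setminus M_r$. For each $x\in F$, choose $m_x\in M$ with $E_k(x,m_x)$. By Fact~\ref{vaught}, there is an isomorphism $M_r\to M_\ell$ that fixes $F\cap M_r$ pointwise and fixes each $m_x$. Extend it to an isomorphism $g$ from $M_\ell$ onto an elementary extension of $M_\ell$. Lengthen the chain by putting
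\[
M_{\ell+j}=g(M_{r+j})\qquad(1\le j\le\ell-r),
\]
and note that this equation holds for $j=0$ as well. Extend $c$ to $F\cup g(F)$ by $c'(g(x))=c(x)$. This is consistent: if $x\in F$ and $g(x)\in M_\ell$, then $x\in M_r$, so $g(x)=x$.

Every $E_n$-class of $g(M_\ell)$ meets $g(M)\subseteq M_\ell$, and hence meets $M$. So the new models are narrow. A new marker has the form $g(u)$ for a marker $u\notin M_r$. The elements below $g(u)$ are exactly the images of the elements below $u$, so (L1) holds. Thus we have an approximation, and by construction $g\res F$ is a shift of $F$ at $t$.

Finally, for $x\in F$, both $x$ and $g(x)$ are $E_k$-equivalent to $m_x=g(m_x)$. So for any $x',y'$ with $c'(x')=c'(y')$, there are $x,y\in F$ with $c(x)=c(y)$, $E_k(x,x')$ and $E_k(y,y')$. If $\spl(x',y')\le k$, it follows that $\spl(x',y')=\spl(x,y)\in\Spl(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{family}]
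List $2^{<\omega}$ in order type $\omega$, with shorter sequences first. Following this list, we define approximations $P_s$, with colorings $c_s$, for $s\in2^{<\omega}$. Each model is given an enumeration when it first appears. Let $P_\emptyset$ be the chain $M\preceq M^+$ in which only $e$ is colored, with color $0$.

Suppose $s$ has length $n>0$, and let $s^-$ be its immediate predecessor in the tree. Choose $k$ above every number in $\Spl(c_{s'})$ for every $s'$ listed before $s$. Starting from $P_{s^-}$, look at the first $n$ elements of each model in its chain, and give distinct unused colors to those not yet colored. This creates no markers and no splitting numbers. Then apply Lemma~\ref{copy}, with this $k$, once for each marker of $P_{s^-}$. The result is $P_s$. By the choice of $k$, the finite sets
\[
U_s=\Spl(c_s)\setminus\Spl(c_{s^-})\qquad(s\ne\emptyset)
\]
are pairwise disjoint.

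For $\eta\in2^\omega$, let $(A_\eta,\le_\eta,c_\eta)$ be the union of the $P_{\eta\res n}$. It is countable and narrow, every element is colored, and (L1) holds. Any finite $F\subseteq A_\eta$ is colored by some stage, and at the next stage it acquires a shift at each of its markers. So (L2) holds. Finally, $\Spl(c_\eta)=\bigcup_{n>0}U_{\eta\res n}$, and distinct branches have only finitely many nodes in common.
\end{proof}

\subsection{Extending a layered model}

\begin{Proposition}\label{extend}
Let $(A,\le,c)$ be a countable layered model, and let $\Gamma$ be a countable set of partial $1$-types over $M$, each omitted in $A$. Then $A$ has a countable extension $(B,\le,c')$ that omits every type in $\Gamma$, satisfies $\Spl(c')=\Spl(c)$, and has a marker $t$ with $A<t$.
\end{Proposition}

\begin{proof}
Narrowness amounts to omitting the types $\{\neg E_n(x,m):m\in M\}$ for $n<\omega$, so we add these to $\Gamma$. Enumerate $A$ as $\{a_i:i<\omega\}$, $\Gamma$ as $\{p_i:i<\omega\}$, and the parameter-free formulas as $\{\phi_i(x,\ybar_i):i<\omega\}$.

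We choose finite sets $F_n\subseteq A$ and markers $t_n\in F_n$. Begin with any marker $t_0$ and $F_0=\{t_0\}$. Given $F_n$ and $t_n$, let $g_n$ be a shift of $F_n$ at $t_n$, and put $t_{n+1}=g_n(t_n)$ and $G_n=g_n(F_n)$. Let $F_{n+1}$ be a finite subset of $A$ that includes $F_n\cup G_n\cup\{a_n\}$ and contains:
\begin{itemize}
\item[(a)] a solution of $\phi_i(x,\abar)$, for each $i\le n$ and $\abar$ from $G_n$ for which there is one;
\item[(b)] the parameters of a formula in $p_i$ that is false of $a$, for each $i\le n$ and $a\in G_n$;
\item[(c)] the range of a shift of $G_n$ at $u$, for each marker $u\in G_n$.
\end{itemize}
Let $B$ be the direct limit of
\[
F_0\xrightarrow{\ g_0\ }F_1\xrightarrow{\ g_1\ }F_2\xrightarrow{\ g_2\ }\cdots,
\]
with limit maps $h_n:F_n\to B$, so that $h_{n+1}\circ g_n=h_n$. The $g_n$ are elementary, so by compactness we may regard $B$ as a subset of a model of $T$ in such a way that each $h_n$ is elementary. Likewise, $B$ inherits a linear preorder $\le$ and a coloring $c'$, which the $h_n$ preserve.

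For $j>n$ we have $F_n<t_{n+1}\le t_j$, so $g_j$ fixes $F_n$ pointwise. Hence, for each $a\in A$, the value $h_j(a)$ is eventually constant, and we identify $a$ with this value. This embeds $A$ in $B$ elementarily, preserving the preorder and the coloring. Since $M<t_j$ for all $j$, each $h_n$ is the identity on $M\cap F_n$. The marker $t=h_n(t_n)$ does not depend on $n$, and $A<t$ because $F_n<t_{n+1}$ for all $n$.

Every finite subset of $B$ lies in $h_n(F_n)=h_{n+1}(G_n)$ for all large $n$. Hence $B$ is an atomic set, and $B$ inherits from $A$ both (L1) and the value of $\Spl$, as these concern only pairs of elements. The remaining requirements follow by applying $h_{n+1}$, for large $n$, to the witnesses placed in $F_{n+1}$. By (a) and the Tarski--Vaught test, $B$ is a model of $T$ with $A\preceq B$. By (b), and since $h_{n+1}$ fixes the parameters from $M$, the model $B$ omits every type in $\Gamma$; in particular, it is narrow. By (c), it satisfies (L2).
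\end{proof}

\section{The proof of Theorem~\ref{main}}

\begin{Lemma}\label{tree}
Every countable layered model $(A,\le,c)$ has $2^{\aleph_1}$ extensions of size $\aleph_1$, pairwise non-isomorphic over $M$, each having uncountably many $E_\omega$-classes and a coloring $c'$ with $\Spl(c')=\Spl(c)$.
\end{Lemma}

\begin{proof}
For $\sigma\in2^{<\omega_1}$ we define a countable layered model $B_\sigma$ and a countable set $\Gamma_\sigma$ of types over $M$ that it omits, both increasing along branches. Start with $B_\emptyset=A$ and $\Gamma_\emptyset=\emptyset$, and take unions at limits.

Given $B_\sigma$ and $\Gamma_\sigma$, apply Proposition~\ref{extend} to get $B_{\sigma0}$ and a marker $t$ with $B_\sigma<t$. Put $\Gamma_{\sigma0}=\Gamma_\sigma$ and $p_\sigma=\tp(t/M)$. By narrowness, every realization of $p_\sigma$ is $E_\omega$-equivalent to $t$, so $B_\sigma$ omits $p_\sigma$ by (L1). We may therefore put $\Gamma_{\sigma1}=\Gamma_\sigma\cup\{p_\sigma\}$, and apply Proposition~\ref{extend} to $B_\sigma$ and $\Gamma_{\sigma1}$ to get $B_{\sigma1}$.

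For $\sigma\in2^{\omega_1}$, let $N_\sigma=\bigcup_{\alpha<\omega_1}B_{\sigma\res\alpha}$. The value of $\Spl$ never changes along the way. Each successor step adds a new $E_\omega$-class, so $N_\sigma$ has size $\aleph_1$ and has $\aleph_1$ such classes. Moreover, $N_\sigma$ realizes $p_{\sigma\res\alpha}$ if and only if $\sigma(\alpha)=0$. So if $\sigma$ and $\tau$ first differ at $\alpha$, then exactly one of $N_\sigma$ and $N_\tau$ realizes $p_{\sigma\res\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\mu$ be the number of isomorphism types of atomic models of $T$ of size $\aleph_1$, in the language without constants for $\bbar$.

For each $\eta\in2^\omega$, choose one extension $N^\eta$ of the model $A_\eta$ of Proposition~\ref{family}, as in Lemma~\ref{tree}. Suppose $\eta\neq\eta'$. An isomorphism $N^\eta\to N^{\eta'}$ over $\bbar$ would give $N^{\eta'}$ two colorings whose sets of splitting numbers have finite intersection, contrary to Lemma~\ref{criterion}. So the $N^\eta$ are pairwise non-isomorphic over $\bbar$. A model of size $\aleph_1$ has at most $\aleph_1$ expansions by constants for $\bbar$, and therefore
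\[
2^{\aleph_0}\le\mu\cdot\aleph_1 .
\]
A model of size $\aleph_1$ has at most $\aleph_1^{\aleph_0}=2^{\aleph_0}$ expansions by constants for $M$. So Lemma~\ref{tree}, applied to any one $A_\eta$, gives
\[
2^{\aleph_1}\le\mu\cdot2^{\aleph_0}.
\]
Together, these yield $2^{\aleph_1}\le\mu\cdot\mu\cdot\aleph_1=\max(\mu,\aleph_1)$. Since $\aleph_1<2^{\aleph_1}$, we conclude that $\mu\ge2^{\aleph_1}$.
\end{proof}

\end{document}
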